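# Distribution-free two sample testing at the price of one observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-throughput experiments compare two conditions on thousands of features with very few replicates. Empirical partially Bayes methods gain power by learning the distribution of the variances, but their guarantees rest on normality. Existing finite-sample alternatives need symmetric errors or exchangeable samples. We show that these assumptions can be dropped, and we determine the cost. We give a procedure that controls the false discovery rate in finite samples with as few as two replicates per condition. Every observation may have its own error distribution; we require only independence and a bound on the probability of each sign. We then find the smallest effect size at which any procedure with this guarantee can recover sparse signals from normal data. In a balanced design with equal variances, and for every distribution of the variances across features, it is the threshold of the normal-theory oracle with one observation deleted. We also give explicit thresholds for unequal variances and sample sizes. The price of dropping normality is one degree of freedom under the limma prior, and 12% in effect size for three versus three replicates with bounded variances.

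## 1 Introduction

We study $n$ parallel Behrens–Fisher problems in which the number of replicates is small and fixed, while the errors may be skewed, heavy-tailed and different in the two samples. For normal errors, Ling, Hong and Ignatiadis (2025) showed that many tests can make up for few replicates. They estimate the frequency distribution of the variances and obtain p-values that are asymptotically uniform as $n\to\infty$. Their work extends limma (Smyth, 2004) and its analysis by Ignatiadis and Sen (2025) to unequal variances. All of these methods rely on normality far into the tails.

A simple example shows what can go wrong without it. Take a gene whose measurements in sample B are concentrated around $0$. Each measurement in sample A is, with equal probability, close to a large value $\Delta$ or slightly below $0$. The samples have a common median, and a rare outlier would also make their means equal. Yet with three replicates this gene looks like a perfect signal one time in eight. No valid test of this gene alone can reliably reject on such data at a level far below $1/8$, however large $\Delta$ is.

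The ensemble of genes does contain the missing information. For each null gene that imitates a signal, others fail to do so because one replicate lands on the wrong side. We turn this observation into a procedure, held-out side testing (HOST), and prove three results.

First, HOST controls the false discovery rate (FDR), including errors of sign, for every $n$ and with two or more replicates per sample (Theorem 3). It tests medians for arbitrary error distributions, and means under log-concavity or a bound on the kurtosis. It can rank genes by the p-values of Ling et al., and it remains valid when their model is wrong.

Second, on normal data with sparse signals, HOST loses at most one observation relative to an oracle that knows both normality and the variance distribution (Theorem 6).

Third, the loss is unavoidable. A procedure that has full power below an explicit threshold has worst-case FDR tending to one (Theorem 7). The two bounds match for every variance distribution with a constant variance ratio, and for broad classes of varying ratios (Corollary 8). Table 1 gives two examples.

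| Variances | Normal-theory oracle | Best distribution-free procedure |
|---|---|---|
| Bounded, with essential supremum $U^2$ | $2U\sqrt{\log(n/s)/K}$ | $2U\sqrt{\log(n/s)/K}\cdot\sqrt{\frac{2K-1}{2K-2}}$ |
| limma prior with $\nu_0$ degrees of freedom | order $(n/s)^{1/(\nu_0+\nu)}$ | order $(n/s)^{1/(\nu_0+\nu-1)}$ |

*Table 1. Effect size needed to recover $s$ signals among $n$ genes, with $K$ replicates per sample, equal variances and $\nu=2K-2$. Ordinary t-test p-values reach the level $s/n$ only at effects of order $(n/s)^{1/\nu}$.*

## 2 Statistical setting

Unit $i\in\{1,\dots,n\}$ has $K_A\ge2$ observations from sample A and $K_B\ge2$ from sample B:
$$
Z_{ij}=\mu_{iA}+e^A_{ij}\quad(j\le K_A),\qquad Y_{ij}=\mu_{iB}+e^B_{ij}\quad(j\le K_B). \tag{1}
$$
Put $N=K_A+K_B$ and $\nu=N-2$. Let $\mathcal H_0=\{i:\mu_{iA}=\mu_{iB}\}$, with complement $\mathcal H_1$. A procedure $\mathcal D$ returns a possibly randomized set of discoveries, and $\mathrm{FDR}=\mathbb E[|\mathcal D\cap\mathcal H_0|/(|\mathcal D|\vee1)]$. The nominal level is $\alpha\in(0,1)$.

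**The model for validity.** Fix $\rho\in[1/2,1)$. Call an error $e$ *$\rho$-balanced* if
$$
\mathbb P[e>0]\le\rho\quad\text{and}\quad\mathbb P[e<0]\le\rho .
$$
The model $\mathcal M_\rho$ consists of all instances of (1) whose $nN$ errors are independent and $\rho$-balanced. The errors need not be identically distributed, even within a sample. We write $\mathcal M^0_\rho$ for the submodel in which they also have mean zero. Three cases are of particular interest.

1. Errors with median zero are $1/2$-balanced. This includes normal errors with arbitrary unknown variances and precision weights.
2. Log-concave errors with mean zero are $(1-e^{-1})$-balanced (Lovász and Vempala, 2007, Lemma 5.4).
3. Errors with mean zero and kurtosis at most $k$ are $(1-1/(4k))$-balanced. Indeed, at unit variance, the Hölder and Cauchy–Schwarz inequalities give $k^{-1/2}\le\mathbb E|e|=2\mathbb E e_\pm\le2\,\mathbb P[\pm e>0]^{1/2}$.

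**The working model for power.** We measure power in the dual variance model of Ling et al. The pairs $(\sigma_{iA},\sigma_{iB})$ are iid from a distribution $H$ on $(0,\infty)^2$. Given these pairs, the errors are independent centered normals with the corresponding standard deviations. We assume only that $\sigma_A/\sigma_B\in[1/\Lambda,\Lambda]$ almost surely for some finite $\Lambda$. The variances themselves may be unbounded.

The means are treated as fixed. Define
$$
\mathrm{Pow}(\mathcal D)=\inf\ \mathbb E\big[|\mathcal D\cap\mathcal H_1|/|\mathcal H_1|\big],
$$
where the infimum is over all means with $|\mathcal H_1|\ge s$ and $|\mu_{iA}-\mu_{iB}|\ge\Delta$ for every $i\in\mathcal H_1$. Limits are taken as $n,s,\Delta\to\infty$ with $s/n\to0$. The quantities $K_A,K_B,H,\alpha,\rho$ stay fixed, and $\eta\in(0,1)$ denotes an arbitrary fixed constant.

**Remark 1 (Two replicates and some balance are needed).** Let $\rho>1/2$ and $\varepsilon\le2\rho-1$. The law $(1-\varepsilon)\mathrm N(0,\sigma_A^2)+\varepsilon\mathrm N(\Delta,\sigma_A^2)$ is $\rho$-balanced. So if $K_A=1$, randomly placed sparse signals of any size are also a global null in $\mathcal M_\rho$. With no restriction on the errors, means cannot be tested at all (Bahadur and Savage, 1956).

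## 3 Known error distribution and the oracle threshold

We begin with the benchmark in which normality and $H$ are known. For $\sigma=(\sigma_A,\sigma_B)$, write
$$
w_A=\sigma_A^{-2},\quad w_B=\sigma_B^{-2},\quad p=K_Aw_A,\quad q=K_Bw_B,\quad h(x,y)=\frac{xy}{x+y}.
$$
The difference of the sample means has precision $J_0=h(p,q)$. For a function $J$ of $\sigma$ and an integer $d\ge0$, set
$$
Q_d(\Delta;J)=\int(1+\sigma_B)^{-d}\exp\{-J(\sigma)\Delta^2/2\}\,dH(\sigma). \tag{2}
$$
This measures how often a null unit shows a contrast of size $\Delta$ while $d$ residual contrasts remain bounded. The oracle's threshold is the effect size at which $Q_\nu(\Delta;J_0)$ crosses $s/n$.

**Proposition 2.** The following statements hold for all $K_A,K_B\ge1$.

(a) If $Q_\nu((1-\eta)\Delta;J_0)=o(s/n)$, some procedure has $\mathrm{FDR}\le\alpha$ throughout the working model and $\mathrm{Pow}\to1$.

(b) If $s/n=o(Q_\nu((1+\eta)\Delta;J_0))$, every procedure with $\mathrm{FDR}\le\alpha$ throughout the working model has $\limsup\mathrm{Pow}\le\alpha$.

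The two parts are proved in Supplements B.2 and C.4.

Deleting one observation from sample A replaces $(\nu,J_0)$ by $(\nu-1,J_A)$. Deleting one from sample B gives $(\nu-1,J_B)$. Here
$$
J_A=h(p-w_A,\,q),\qquad J_B=h(p,\,q-w_B).
$$

## 4 Held-out side testing (HOST)

### 4.1 Construction

Hold out $Z_{i1}$ and $Y_{i1}$ in every unit. Call the remaining observations of all $n$ units the *core*. For each unit, choose:

- a direction $o_i\in\{-1,1\}$ and a pivot $M_i\in\mathbb R$, both functions of the core;
- a score $S_i^A\in[0,\infty)$ that is a function of the core and $Y_{i1}$;
- a score $S_i^B\in[0,\infty)$ that is a function of the core and $Z_{i1}$.

Each score omits only one observation of unit $i$, and the superscript names the sample it comes from. The pivot is meant to lie between the two samples. Let
$$
E_i^A=\{o_i(Z_{i1}-M_i)>0\},\qquad E_i^B=\{o_i(M_i-Y_{i1})>0\}
$$
be the events that the held-out observations fall on their own sides of the pivot. Define
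$$
W_i=\begin{cases}
\min(S_i^A,S_i^B)&\text{if both events occur},\\
-S_i^A&\text{if only }E_i^A\text{ fails},\\
-S_i^B&\text{if only }E_i^B\text{ fails},\\
0&\text{if both fail}.
\end{cases} \tag{3}
$$
With $\kappa=\rho/(1-\rho)$, we apply the threshold of Barber and Candès (2015):
$$
T=\min\big\{t\ge0:\ \kappa\,(1+\#\{i:W_i<-t\})\le\alpha\,\#\{i:W_i>t\}\big\}, \tag{4}
$$
where $\min\emptyset=\infty$. HOST returns $\mathcal D=\{i:W_i>T\}$. For each discovery it reports $o_i$ as the sign of $\mu_{iA}-\mu_{iB}$.

### 4.2 Finite-sample FDR control

**Theorem 3.** For every $n$, every law in $\mathcal M_\rho$, and every choice of directions, pivots and scores as above,
$$
\mathbb E\left[\frac{\#\{i\in\mathcal D:\ o_i(\mu_{iA}-\mu_{iB})\le0\}}{|\mathcal D|\vee1}\right]\le\alpha .
$$
In particular, $\mathrm{FDR}\le\alpha$.

The proof is in Supplement A.1. Under the null, the pivot cannot lie strictly between the two centers. One of the held-out observations therefore falls on the wrong side with probability at least $1-\rho$. We do not know which one, and the minimum in (3) covers both cases. The resulting $W_i$ need not be symmetric, but its upper tail is at most $\kappa$ times its lower tail. We show that this suffices.

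**Remark 4 (Stochastic equality).** Under the null hypothesis $\mathbb P[Z_{i1}>Y_{i1}]=\mathbb P[Z_{i1}<Y_{i1}]$ of Brunner and Munzel (2000), the conditional probabilities of $E_i^A$ and $E_i^B$ given the core have product at most $1/2$. One of them is then at most $2^{-1/2}$. The same proof gives FDR control for these hypotheses with $\rho=2^{-1/2}$.

### 4.3 Empirical partially Bayes implementation

Suppose $K_A,K_B\ge3$, and estimate $H$ from the core by nonparametric maximum likelihood. Let $P_i^A$ be the dual variance p-value of Ling et al. computed without $Z_{i1}$, and let $P_i^B$ be the one computed without $Y_{i1}$. Take $S_i^A=1-P_i^A$ and $S_i^B=1-P_i^B$. The sign of the difference of the core means can serve as $o_i$, and their midpoint as $M_i$. Theorem 3 applies however poorly $H$ is estimated, and whether or not the errors are normal.

The quality of the scores matters only for power. The next bound holds for any distribution of the data and is proved in Supplement A.2.

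**Proposition 5.** Let $n_1=|\mathcal H_1|\ge1$. For every $t\ge0$,
$$
1-\mathbb E\frac{|\mathcal D\cap\mathcal H_1|}{n_1}\le\frac{\kappa}{\alpha n_1}\Big(1+\sum_{i\in\mathcal H_0}\mathbb P[W_i<-t]\Big)+\frac{\kappa+\alpha}{\alpha n_1}\sum_{i\in\mathcal H_1}\mathbb P[W_i\le t].
$$

If $P_i^A$ and $P_i^B$ happen to be valid p-values, the first sum at $t=1-u$ is at most $2nu$. So, as $n_1\to\infty$, HOST has full power when almost all signals have both p-values below some $u=o(n_1/n)$ and both held-out observations on their own sides.

## 5 The price of dropping normality

### 5.1 The threshold attained by HOST

Define
$$
J_A^+=h(p-w_A,\,q+w_A),\qquad J_B^+=h(p+w_B,\,q-w_B).
$$
These are the precisions that result when one observation is reassigned to the other sample. Put
$$
I_A=\min(J_A^+,J_B),\qquad I_B=\min(J_A,J_B^+),\qquad J_*=\max(I_A,I_B). \tag{5}
$$
Both $I_A$ and $I_B$ lie between $\min(J_A,J_B)$ and $\max(J_A,J_B)$. In particular, $J_*<J_0$.

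The sharp result uses simple scores with a window $L\ge1$. Let $\bar Z_i^\circ$ and $\bar Y_i^\circ$ be the core means, let $\hat\delta_i=\bar Z_i^\circ-\bar Y_i^\circ$, and let $o_i$ be its sign, with ties resolved as $+1$. Set $S_i^A=|\hat\delta_i|$ if both samples have range at most $2L$ after $Z_{i1}$ is deleted, and $S_i^A=0$ otherwise. Define $S_i^B$ in the same way, deleting $Y_{i1}$.

Run HOST twice at level $\alpha/2$, once with $M_i=\bar Y_i^\circ+3Lo_i$ and once with $M_i=\bar Z_i^\circ-3Lo_i$. Call the union of the discoveries $\mathrm{HOST}_L$. The false discovery proportion of a union is at most the sum of the two proportions, so $\mathrm{HOST}_L$ has $\mathrm{FDR}\le\alpha$ on $\mathcal M_\rho$.

**Theorem 6.** Suppose that
$$
q_n:=\min\{Q_{\nu-1}((1-\eta)\Delta;I_A),\ Q_{\nu-1}((1-\eta)\Delta;I_B)\}=o(s/n).
$$
Let $L\to\infty$ slowly enough that $L=o(\Delta)$ and $L^{\nu-1}q_n=o(s/n)$. Then $\mathrm{Pow}(\mathrm{HOST}_L)\to1$.

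The proof is in Supplement B.1.

### 5.2 A lower bound for all procedures

**Theorem 7.** Let $\rho\in(1/2,1)$, and suppose that $s/n=o(Q_{\nu-1}((1+\eta)\Delta;J_*))$. Then every sequence of procedures satisfies
$$
\mathrm{Pow}(\mathcal D)\le\sup_{\mathcal M_\rho^0}\mathrm{FDR}(\mathcal D)+o(1).
$$

The procedures may depend on $H$, $s$ and $\Delta$. Theorem 7 applies as soon as any imbalance of signs is allowed, and its threshold does not depend on $\rho$. The proof, in Supplement C, rewrites the distribution of the data as a mixture in which almost all the signals have become null units.

We now combine the two bounds; the details are in Supplement D.

**Corollary 8 (The price is one observation).** Let $\rho\in(1/2,1)$.

(a) For every $H$, $\mathrm{HOST}_L$ with slowly growing $L$ has power tending to one whenever the condition of Proposition 2(a) holds for both designs $(K_A-1,K_B)$ and $(K_A,K_B-1)$.

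(b) Suppose that $\sigma_A^2/\sigma_B^2$ is almost surely at least, or almost surely at most, $K_A(K_A-1)/\{K_B(K_B-1)\}$. Then Theorems 6 and 7 match, and both are governed by $Q_{\nu-1}(\,\cdot\,;J_*)$. If $K_A=K_B=K$ and $\sigma_A=\sigma_B$, their conditions are exactly those of Proposition 2 for the design $(K-1,K)$.

(c) Suppose that $\sigma_A\le U_A$ and $\sigma_B\le U_B$ almost surely, and that $(U_A,U_B)$ is in the support of $H$. Put
$$
\Delta_*=\sqrt{2\log(n/s)/J_*(U_A,U_B)} .
$$
If $\Delta\ge(1+\eta)\Delta_*$, then $\mathrm{Pow}(\mathrm{HOST}_L)\to1$ for any $L\to\infty$ with $L=o(\Delta_*)$. If $\Delta\le(1-\eta)\Delta_*$, every procedure with $\mathrm{FDR}\le\alpha$ on $\mathcal M^0_\rho$ has $\limsup\mathrm{Pow}\le\alpha$. The oracle's threshold is given by the same formula with $J_0$.

(d) Suppose that $\sigma_B^2$ has a scaled inverse chi-squared distribution with $\nu_0$ degrees of freedom, and put $\Delta_*=(n/s)^{1/(\nu_0+\nu-1)}$. If $\Delta/\Delta_*\to\infty$, then $\mathrm{Pow}(\mathrm{HOST}_L)\to1$ for slowly growing $L$. If $\Delta/\Delta_*\to0$, every procedure with $\mathrm{FDR}\le\alpha$ on $\mathcal M^0_\rho$ has $\limsup\mathrm{Pow}\le\alpha$. The oracle's threshold has exponent $1/(\nu_0+\nu)$.

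Part (b) covers every constant variance ratio. For the design $(3,9)$ of the macrophage study analyzed by Ling et al., it covers every $H$ in the working model with $\sigma_A^2/\sigma_B^2\ge1/12$. In part (c) with $U_A=U_B$, the distribution-free threshold exceeds the oracle's by the following factors.

| Design | $(2,2)$ | $(3,3)$ | $(5,5)$ | $(3,9)$ |
|---|---|---|---|---|
| $\sqrt{J_0/J_*}$ | 1.225 | 1.118 | 1.061 | 1.162 |

### 5.3 Identically distributed replicates

The proof of Theorem 7 uses replicates with different distributions. For very sparse signals and compactly supported $H$, the bound also holds with identically distributed replicates and $\rho=1/2$. Let $\mathcal M^{\mathrm{iid}}$ be the submodel of $\mathcal M^0_{1/2}$ in which the errors are iid within each sample of each unit.

**Proposition 9.** Suppose that $H$ has compact support in $(0,\infty)^2$, and let $J_{\min}$ be the minimum of $J_*$ on that support. If $\log s=o(\log n)$ and $\Delta\le(1-\eta)\sqrt{2\log n/J_{\min}}$, then every sequence of procedures satisfies
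$$
\mathrm{Pow}(\mathcal D)\le\sup_{\mathcal M^{\mathrm{iid}}}\mathrm{FDR}(\mathcal D)+o(1).
$$

The proof is in Supplement C.5.

We do not know whether identically distributed replicates lower the threshold when $s$ grows like a power of $n$. For distributions $H$ outside parts (b)–(d) of Corollary 8, our two bounds need not coincide. All our optimality statements concern sparse signals, and Theorem 3 uses independence across units.

## 6 Further related work

The closest work is that of Ignatiadis and Roquain (2026), who build on the compound p-value theory of Barber and Samworth (2025). They obtain finite-sample FDR control with moderated t-statistics and match an oracle in a sparse limma model. Their null distributions must be invariant under a group, such as rotations, sign flips or permutations. Zou et al. (2020), Ge et al. (2021) and Tian, Zhao and Sun (2025) likewise use symmetry or exchangeability for their finite-sample guarantees. Arias-Castro and Chen (2017) show, in a sparse location model, that an unknown symmetric null has no first-order cost. Theorem 7 shows that a cost appears in the two sample problem once asymmetric errors are allowed.

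For skewed errors, Zou et al. obtain asymptotic control as the number of replicates grows. Ignatiadis and Ma (2025) place a nonparametric prior on the error distribution. For a single normal comparison, Taraldsen (2026) proves that the Behrens–Fisher solution is conservative.

Several of our tools have precedents. The threshold (4) is due to Barber and Candès (2015), and our analysis adapts the leave-one-out argument of Barber, Candès and Samworth (2020). Signed scores built by data splitting appear in Zou et al. and in Dai et al. (2023). Lower bounds that give one mixture two interpretations appear in Roquain and Verzelen (2022). To our knowledge, the construction (3), the precision (5) and the matching bounds are new.

## A Proofs for Section 4

### A.1 Proof of Theorem 3

**Lemma S1.** Let $W_1,\dots,W_n$ be independent real random variables. Suppose that for every $i$ in a fixed set $\mathcal N$,
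$$
\mathbb P[W_i>t]\le\kappa\,\mathbb P[W_i<-t]\qquad\text{for all }t\ge0. \tag{S1}
$$
Let $R(t)=\#\{i:W_i>t\}$ and define $T$ by (4). Then
$$
\mathbb E\left[\frac{\#\{i\in\mathcal N:W_i>T\}}{R(T)\vee1}\right]\le\alpha .
$$

*Proof.* Let $D(t)=\#\{i:W_i<-t\}$, and let $D_{-i}(t)$ be the same count without unit $i$. Let $T_i$ be the threshold obtained when $W_i$ is replaced by $+\infty$. All counts are right-continuous step functions, so finite thresholds are attained.

If $W_i>T$, the replacement leaves the counts on $[0,T]$ unchanged. Hence $T_i=T$ and $D(T)=D_{-i}(T_i)$. By (4), the proportion in the lemma is at most
$$
\frac\alpha\kappa\sum_{i\in\mathcal N}\frac{\mathbf 1\{W_i>T_i\}}{1+D_{-i}(T_i)}.
$$
The pair $(T_i,D_{-i}(T_i))$ is independent of $W_i$. By (S1), the expectation of this bound is at most
$$
\alpha\,\mathbb E\sum_{i\in\mathcal N}\frac{\mathbf 1\{W_i<-T_i\}}{1+D_{-i}(T_i)}. \tag{S2}
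$$

Let $T'=\min\{t\ge0:\kappa D(t)\le\alpha(R(t)+1)\}$. If $W_i<-T_i$, the replacement changes the counts on $[0,T_i]$ to $D(t)-1$ and $R(t)+1$. Therefore $T_i=T'$ and $1+D_{-i}(T_i)=D(T')$. The sum in (S2) thus has at most $D(T')$ nonzero terms, each equal to $1/D(T')$. It is at most one. ∎

*Proof of Theorem 3.* Condition on the core. The $W_i$ are then independent, and $\mathcal N=\{i:o_i(\mu_{iA}-\mu_{iB})\le0\}$ is fixed. For $i\in\mathcal N$,
$$
o_i(\mu_{iA}-M_i)+o_i(M_i-\mu_{iB})\le0,
$$
so at least one of the two terms is nonpositive.

Suppose the first one is. Then $E_i^A\subseteq\{o_ie^A_{i1}>0\}$, so $\mathbb P[E_i^A]\le\rho$ and hence $\mathbb P[E_i^A]\le\kappa\,\mathbb P[(E_i^A)^c]$. The event $E_i^A$ depends only on $Z_{i1}$, while $E_i^B$ and $S_i^A$ depend only on $Y_{i1}$. For $t\ge0$,
$$
\mathbb P[W_i>t]\le\mathbb P[E_i^A]\,\mathbb P[E_i^B,\,S_i^A>t]\le\kappa\,\mathbb P[(E_i^A)^c,\,E_i^B,\,S_i^A>t]\le\kappa\,\mathbb P[W_i<-t].
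$$
If the second term is nonpositive, exchange the two samples. Apply Lemma S1 and average over the core. ∎

### A.2 Proof of Proposition 5

Let $F=\#\{i\in\mathcal H_1:W_i\le t\}$ and $D_0=\#\{i\in\mathcal H_0:W_i<-t\}$. Then $D(t)\le D_0+F$ and $R(t)\ge n_1-F$. Set
$$
X=\frac{\kappa(1+D_0)+(\kappa+\alpha)F}{\alpha n_1}.
$$
If $X\le1$, then $\kappa(1+D(t))\le\alpha R(t)$, so $T\le t$. The proportion of missed signals is then at most $F/n_1\le X$. If $X>1$, that proportion is also at most $X$. Take expectations. ∎

## B Proofs of the upper bounds

From here on, $C$ denotes constants that depend only on $N$, $\Lambda$ and $\eta$.

### B.1 Proof of Theorem 6

Consider the run with $M_i=\bar Y_i^\circ+3Lo_i$. Take $t=\Delta-3L$, and let $n$ be so large that $6L\le\eta\Delta$. We drop the index $i$.

*Signals.* Suppose that $\mu_A-\mu_B\ge\Delta$ and that all $N$ errors lie in $[-L,L]$. Then $\hat\delta\ge\Delta-2L$, $o=1$, and both scores equal $\hat\delta$. Also $M-\mu_B\in[2L,4L]$, so $Y_1<M<Z_1$. Thus $W>t$. Negative effects are symmetric. Uniformly over signals,
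$$
\mathbb P[W\le t]\le\mathbb P[\text{some error exceeds }L\text{ in absolute value}]\to0 .
$$

*Nulls.* Condition on $\sigma$. By symmetry it suffices, up to a factor of two, to treat $o=1$. If $W<-t$, then either $S^A>t$ and $Z_1\le\bar Y^\circ+3L$, or $S^B>t$. Write $\bar Z$ and $\bar Y$ for the full sample means.

In the first case, $\bar Z^\circ-\bar Y>\Delta-5L$ and $\bar Z^\circ-Z_1>\Delta-6L$. Hence
$$
\bar Z^\circ-\frac{q\bar Y+w_AZ_1}{q+w_A}>\Delta-6L .
$$
The left side is a centered normal variable with variance $1/(p-w_A)+1/(q+w_A)=1/J_A^+$.

Take orthonormal residual contrasts of $(Z_2,\dots,Z_{K_A})$ and of $(Y_1,\dots,Y_{K_B})$. There are $\nu-1$ of them, and they are independent of each other and of the preceding variable. The range conditions force each to be at most $2L\sqrt N$ in absolute value. For each contrast this has probability at most $CL/(1+\sigma_B)$. The first case therefore has probability at most
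$$
CL^{\nu-1}(1+\sigma_B)^{-(\nu-1)}\exp\{-J_A^+(\Delta-6L)^2/2\}.
$$

In the second case, $\bar Z-\bar Y^\circ>\Delta-5L$, and this contrast has variance $1/J_B$. The same argument gives the same bound with $J_B$ in place of $J_A^+$. Integrating over $H$,
$$
\mathbb P[W<-t]\le CL^{\nu-1}Q_{\nu-1}((1-\eta)\Delta;I_A).
$$

For the other run, the same bound holds with $I_B$. Apply Proposition 5 at level $\alpha/2$ to the run with the smaller bound. Since $n_1\ge s\to\infty$, its right side tends to zero uniformly over the means. ∎

### B.2 Proof of Proposition 2(a)

Use the statistic $|\bar Z_i-\bar Y_i|\,\mathbf 1\{\text{both ranges are at most }2L\}$. Convert it to a p-value using its null distribution in the working model. These p-values are independent and valid, so the procedure of Benjamini and Hochberg (1995) controls the FDR.

By the calculation in B.1, now with $\nu$ residual contrasts, a signal whose errors lie in $[-L,L]$ has p-value at most $CL^\nu Q_\nu(\Delta-2L;J_0)$. This is $o(s/n)$ if $L\to\infty$ slowly enough. The proportion of such signals tends to one in probability. For large $n$, the procedure rejects all of them whenever they number at least $s/2$. ∎

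## C Proofs of the lower bounds

Write $X_i\in\mathbb R^N$ for the data of unit $i$, with coordinates indexed by $A\cup B$. Put $w_j=w_A$ for $j\in A$ and $w_j=w_B$ for $j\in B$. Let $\Phi_\sigma=\bigotimes_j\Phi_j$, where $\Phi_j=\mathrm N(0,1/w_j)$.

We use two reductions. At fixed $n$, each causes an error that can be made arbitrarily small.

*Shifts.* Apply $\mathcal D$ to the vectors $X_i-X_{i1}\mathbf 1+U_i\mathbf 1$, where the $U_i$ are independent and uniform on $[-\Gamma,\Gamma]$. Given the data, the total variation distance between the law of these vectors and that of the $X_i+U_i\mathbf 1$ tends to zero as $\Gamma\to\infty$. Adding $U_i$ to both means preserves the hypotheses, the effect sizes and all our models. Under any given prior, the modified procedure therefore inherits the guarantees of $\mathcal D$, up to a vanishing error. So we may assume that $\mathcal D$ uses each $X_i$ only modulo multiples of $\mathbf 1$. Identities and inequalities between measures below refer to their images on $\mathbb R^N/\mathbb R\mathbf 1$.

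*Means.* Let $F$ be an integrable $\rho$-balanced law. For any $\gamma\in(0,1)$, we can choose $x,y>0$ so that $(1-\gamma)F+\gamma(\delta_x+\delta_{-y})/2$ has mean zero. This law is still $\rho$-balanced. Modifying every error in this way changes the law of the data by at most $nN\gamma$ in total variation. So we may ignore the requirement of mean zero.

### C.1 Where to move the replicates

We will imitate a signal by a null unit in which each replicate in a set $V$ is moved with probability $1/2$. The next lemma chooses the destinations.

**Lemma S2.** For each $\sigma$ there are $V\in\{A,B,A\cup B\}$ and $0\le a\le b\le1$ with the following properties. If $V=A$ then $a=b=0$, and if $V=B$ then $a=b=1$. For $S\subseteq V$, let $x^S$ equal $1$ on $A\setminus S$, $a$ on $A\cap S$, $0$ on $B\setminus S$, and $b$ on $B\cap S$. Then
$$
\min_c\sum_jw_j(x_j^S-c)^2\le J_*\qquad\text{for every nonempty }S\subseteq V. \tag{S3}
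$$
For $S=\emptyset$, the minimum equals $J_0$.

*Proof.* A vector with total weight $y$ at $1$ and the remaining weight at $0$ has minimum $g(y)=h(y,p+q-y)$. This gives the last claim.

By exchanging the samples and reflecting $x\mapsto1-x$, we may assume $J_A\le J_B$. Then $I_B=J_A\le I_A$, so $J_*=\min(J_A^+,J_B)$.

Suppose first that $J_A^+\le J_B$, and take $V=A$. The function $g$ is concave, and $g(p-w_A)=J_A^+<J_0=g(p)$. Hence $g$ is nondecreasing on $[0,p-w_A]$. Every nonempty $S$ leaves weight at most $p-w_A$ at $1$, which proves (S3).

Otherwise $J_*=J_B$. Take $V=A\cup B$ and
$$
a=\frac{p-w_A}{p+q-w_A},\qquad b=\frac{p}{p+q-w_B}.
$$
Then
$$
1<\frac{b(1-a)}{a(1-b)}=\frac{K_AK_B}{(K_A-1)(K_B-1)}\le4 .
$$
It follows that $a<b$, and that $b-a\le a$ or $b-a\le1-b$.

If $\emptyset\ne S\subseteq A$, the choice $c=a$ gives at most $(p-w_A)(1-a)^2+qa^2=J_A$. If $\emptyset\ne S\subseteq B$, the choice $c=b$ gives at most $p(1-b)^2+(q-w_B)b^2=J_B$. If $S$ meets both samples, the first bound remains valid when $b-a\le a$, and the second when $b-a\le1-b$. ∎

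Fix $L\ge1$, a pair $\sigma$, and a second pair $\tau=(\tau_A,\tau_B)$ with $\min(\tau_A,\tau_B)\ge1/L$. Put $\ell=\lceil\sigma_B\rceil$. For $k=1,\dots,\ell$, define the following laws.

- For $j\in A$, let $F_{jk}$ be the law of $\Delta+3Lk+e$, where $e\sim\mathrm N(0,\tau_A^2)$ is conditioned on $|e|\le L$. Let $F_j^*$ be uniform on $a\Delta-3L\ell-[0,\sigma_B]$.
- For $j\in B$, let $F_{jk}$ be the law of $-3Lk+e$, where $e\sim\mathrm N(0,\tau_B^2)$ is conditioned on $|e|\le L$. Let $F_j^*$ be uniform on $b\Delta+3L\ell+[0,\sigma_B]$.

For $S\subseteq V$, let
$$
\Pi_S=\ell^{-2}\sum_{k,k'}\ \bigotimes_{j\in A\setminus S}F_{jk}\ \otimes\bigotimes_{j\in B\setminus S}F_{jk'}\ \otimes\bigotimes_{j\in S}F_j^* .
$$
Thus $\Pi_\emptyset$ describes a signal of size at least $\Delta$ with truncated normal errors.

The measure $2^{-|V|}\sum_{S\subseteq V}\Pi_S$ is an average over $(k,k')$ of product laws. In each product, a coordinate in $V$ is moved to $F_j^*$ with probability $1/2$. Its $N$ factors have the common median
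$$
a\Delta\ \text{ if }V=A\cup B,\qquad -3Lk'\ \text{ if }V=A,\qquad \Delta+3Lk\ \text{ if }V=B .
$$
The factors are also identical within each sample. Hence:
$$
2^{-|V|}\sum_{S\subseteq V}\Pi_S\ \text{ is a mixture of null laws with median-zero errors, iid within samples.} \tag{S4}
$$

### C.2 Hiding the moved patterns in the normal law

For a sufficiently large $C$, put
$$
\omega_{d,J}(\sigma)=e^{-CL^2(1+\sigma_B^{-2})}(1+\sigma_B)^{-d}\exp\{-(1+\eta)J(\sigma)\Delta^2/2\}.
$$

**Lemma S3.** Let $(d,J)=(\nu,J_0)$ if $S=\emptyset$, and $(d,J)=(\nu-1,J_*)$ if $\emptyset\ne S\subseteq V$. There are random functions $f_j:\mathbb R\to[-1,1]$ such that
$$
\omega_{d,J}(\sigma)\,\Pi_S=\mathbb E\Big[\prod_jf_j(x_j)\Big]\,\Phi_\sigma(dx).
$$
In particular, $\omega_{d,J}(\sigma)\Pi_S\le\Phi_\sigma$. The case $S=\emptyset$ holds for all $K_A,K_B\ge1$.

*Proof.* Let $c$ minimize $\sum_jw_j(x_j^S-c)^2$, and shift $\Pi_S$ by $-c\Delta\mathbf 1$. Every factor in coordinate $j$ is then supported on $|x|\le|x_j^S-c|\Delta+r$, where $r=4L(1+\sigma_B)$. Set
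$$
\beta_j=\exp\{w_j(|x_j^S-c|\Delta+r)^2/2\}.
$$
The Lebesgue density of $F_{jk}$ is at most $\{(2/L)e^{-1/2}\}^{-1}\le L$. That of $F_j^*$ is at most $1/\sigma_B$. The densities of the shifted laws with respect to $\Phi_j$ therefore satisfy
$$
g_{jk}\le CL\ell\beta_j,\qquad g_j^*\le C\beta_j .
$$
The shifted $\Pi_S$ has the following density with respect to $\Phi_\sigma$:
$$
\Big(\ell^{-1}\sum_k\prod_{j\in A\setminus S}g_{jk}\Big)\Big(\ell^{-1}\sum_k\prod_{j\in B\setminus S}g_{jk}\Big)\prod_{j\in S}g_j^* .
$$

If $A\setminus S$ is empty, the first bracket equals one. Otherwise, independently for each $k$, draw signs $(\xi_{jk})_{j\in A\setminus S}$ uniformly subject to having product $1$. The product over any nonempty proper subset has mean zero, so
$$
\sum_k\prod_{j\in A\setminus S}g_{jk}=\mathbb E\prod_{j\in A\setminus S}\Big(\sum_k\xi_{jk}g_{jk}\Big).
$$
For fixed $j$, the $g_{jk}$ have disjoint supports. Each inner sum is thus bounded in absolute value by $CL\ell\beta_j$. Treat the second bracket in the same way, with independent signs.

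The density is now an expectation of products of functions of single coordinates. The product of their sup norms is at most
$$
(CL)^N\,\ell^{(|A\setminus S|-1)_++(|B\setminus S|-1)_+}\prod_j\beta_j .
$$
The exponent of $\ell$ is $\nu$ when $S=\emptyset$. Otherwise it is at most $\nu-1$, because $K_A,K_B\ge2$. Also $\ell\le1+\sigma_B$.

Finally, Lemma S2 and the inequality $(x+y)^2\le(1+\eta)x^2+(1+\eta^{-1})y^2$ give
$$
\prod_j\beta_j\le\exp\{(1+\eta)J\Delta^2/2+CL^2(1+\sigma_B^{-2})\}.
$$
The product of the sup norms is therefore at most $1/\omega_{d,J}(\sigma)$. Rescaling the functions completes the proof. ∎

### C.3 A least favorable prior

Write $\omega=\omega_{d,J}$ and $\bar\omega=\int\omega\,dH$. We use $(d,J)=(\nu,J_0)$ for Proposition 2(b), and $(d,J)=(\nu-1,J_*)$ for the other two results. In either case $\sigma_B^2J(\sigma)$ is bounded away from zero. For fixed $L$ and large $n$, it follows that $CL^2\sigma_B^{-2}\le\eta J(\sigma)\Delta^2/2$ almost surely. Hence
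$$
\bar\omega\ge e^{-CL^2}Q_d((1+\eta)\Delta;J). \tag{S5}
$$

Let $\varepsilon=2s/n$, and generate the units independently as follows. With probability $1-\varepsilon$, set both means to zero. Otherwise draw an auxiliary $\sigma$ from $\omega\,dH/\bar\omega$, draw $k,k'$ independently and uniformly from $\{1,\dots,\ell\}$, and set
$$
(\mu_A,\mu_B)=(\Delta+3Lk,\,-3Lk').
$$
Independently of the means, draw the unit's actual standard deviations $\tau\sim H$ and its normal errors. Given the means, this is the working model.

Call a signal *typical* if $\min(\tau_A,\tau_B)\ge1/L$ and all its errors lie in $[-L,L]$. Let $\pi(\tau)$ be the conditional probability of this event, and let $\pi_L=\int\pi\,dH$. Then $\pi_L\to1$ as $L\to\infty$. Null units and typical signals contribute the measures $(1-\varepsilon)P_0$ and $\varepsilon P_1$, where
$$
P_0=\int\Phi_\sigma\,dH(\sigma),\qquad P_1=\frac1{\bar\omega}\iint\pi(\tau)\,\omega(\sigma)\,\Pi_\emptyset\,dH(\sigma)\,dH(\tau).
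$$
The atypical signals form a mixture of laws with independent symmetric errors. To see this, condition on the means, on $\tau$, and on which errors fall outside $[-L,L]$.

Split the number of discoveries as $R=R_0+R_{\rm typ}+R_{\rm atyp}$. The number $n_1$ of signals is at least $s$ with probability tending to one. The expected proportion of signals that are atypical is at most $1-\pi_L$. Moreover,
$$
\frac{R_{\rm typ}}{n_1\vee1}\le\frac{R_{\rm typ}}{(R_{\rm typ}+R_{\rm atyp})\vee1}\le\frac{R_0+R_{\rm typ}}{R\vee1}.
$$
Consequently,
$$
\mathrm{Pow}(\mathcal D)\le\mathbb E\Big[\frac{R-R_{\rm atyp}}{R\vee1}\Big]+1-\pi_L+o(1). \tag{S6}
$$

### C.4 Proofs of Proposition 2(b) and Theorem 7

Fix $L$. In both proofs, (S5) and the hypothesis give
$$
\gamma_n:=\frac{\varepsilon}{(1-\varepsilon)\bar\omega}\to0 .
$$

*Proof of Proposition 2(b).* Lemma S3 gives $P_1\le P_0/\bar\omega$, that is, $\varepsilon P_1\le\gamma_n(1-\varepsilon)P_0$. Apply this to each unit while conditioning on the others, and sum. The result is
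$$
\mathbb E\frac{R_{\rm typ}}{R\vee1}\le\gamma_n\,\mathbb E\frac{R_0}{R\vee1}\le\gamma_n\alpha .
$$
By (S6), $\limsup\mathrm{Pow}\le\alpha+1-\pi_L$. Let $L\to\infty$. ∎

*Proof of Theorem 7.* Let $\mathcal K$ be the cone of finite measures that are mixtures of product laws with integrable $\rho$-balanced factors. After normalization, any nonzero member of $\mathcal K$ can be generated by null units.

Put $\theta=2\rho-1>0$. Let $|f_j|\le1$ and $0\le u\le\theta$. Draw signs $\zeta_1,\dots,\zeta_N$ uniformly subject to having product $-1$. Expanding the product gives
$$
\Big(1-u^N\prod_jf_j\Big)\Phi_\sigma=\mathbb E\bigotimes_j(1+u\zeta_jf_j)\Phi_j .
$$
Each factor on the right is a positive measure. It gives each open half-line at zero a mass between $(1-\theta)/2$ and $(1+\theta)/2$, so it is $\rho$-balanced after normalization. Thus the left side belongs to $\mathcal K$. By Lemma S3,
$$
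\Phi_\sigma-y\Pi_S\in\mathcal K\qquad\text{for }\emptyset\ne S\subseteq V\text{ and }0\le y\le\theta^N\omega(\sigma).
$$

Sum over the nonempty sets $S$, and add $y\sum_{S\subseteq V}\Pi_S$, which belongs to $\mathcal K$ by (S4). All terms with moved replicates cancel, leaving $(2^{|V|}-1)\Phi_\sigma+y\Pi_\emptyset\in\mathcal K$. Hence
$$
\Phi_\sigma+y\Pi_\emptyset\in\mathcal K\qquad\text{for }0\le y\le(\theta/2)^N\omega(\sigma).
$$
For large $n$ we may take $y=\gamma_n\pi(\tau)\omega(\sigma)$. Integrating over $\sigma$ and $\tau$ gives
$$
(1-\varepsilon)P_0+\varepsilon P_1\in\mathcal K .
$$

We therefore have a second prior, supported on $\mathcal M_\rho$, under which the atypical signals are the only non-null units. The joint law of the data and the indicators of atypical signals is the same under both priors. So the expectation in (S6) is the average FDR under the second prior. By the two reductions, it is at most $\sup_{\mathcal M^0_\rho}\mathrm{FDR}+o(1)$. Let $n\to\infty$ and then $L\to\infty$. ∎

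### C.5 Proof of Proposition 9

Since $\mathrm{Pow}$ is nondecreasing in $\Delta$, we may assume $\Delta=(1-\eta)\sqrt{2\log n/J_{\min}}$. Use the prior of C.3 with $L^2=\sqrt{\log s\cdot\log n}$. Then $L^2=o(\log n)$ and $L^2/\log s\to\infty$. The compact support of $H$ and the normal tail bound give $n\varepsilon(1-\pi_L)\to0$.

Integrate $\omega$ over small neighborhoods of a minimizer of $J_*$ in the support. This gives
$$
\bar\omega\ge n^{-(1+\eta)(1-\eta)^2-o(1)}\ge n^{-1+\eta-o(1)} .
$$
Hence $n\varepsilon^2/\bar\omega=4s^2/(n\bar\omega)\to0$.

With probability tending to one there are no atypical signals. The law of the data is thus within $o(1)$ in total variation of $(P')^{\otimes n}$, where $P'=(1-\varepsilon\pi_L)P_0+\varepsilon P_1$. Define
$$
P_2=\frac1{\bar\omega}\iint\pi(\tau)\,\omega(\sigma)\sum_{\emptyset\ne S\subseteq V}\Pi_S\ dH(\sigma)\,dH(\tau).
$$
Its total mass $m_2$ is at most $2^N$, and Lemma S3 gives $P_2\le2^NP_0/\bar\omega$. By (S4), for large $n$ the probability measure
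$$
P''=(1-\varepsilon\pi_L-\varepsilon m_2)P_0+\varepsilon(P_1+P_2)
$$
is a mixture of null laws with median-zero errors, iid within samples.

We have $P''-P'=\varepsilon(P_2-m_2P_0)$ and, for large $n$, $P'\ge P_0/2$. Therefore
$$
\chi^2(P''\,\|\,P')\le2\varepsilon^2\int\Big(\frac{dP_2}{dP_0}\Big)^2dP_0\le\frac{2\cdot4^N\varepsilon^2}{\bar\omega}=o(1/n).
$$
The total variation distance between the $n$-fold products tends to zero.

Under $(P'')^{\otimes n}$ all hypotheses are true, so the probability of any discovery equals the average FDR. By the two reductions, it is at most $\sup_{\mathcal M^{\mathrm{iid}}}\mathrm{FDR}+o(1)$. The same bound then holds under the prior of C.3. Under that prior, $\mathrm{Pow}(\mathcal D)\le\mathbb P[R>0]+o(1)$, which completes the proof. ∎

## D Proof of Corollary 8

(a) Since $I_A\ge\min(J_A,J_B)$, we have
$$
Q_{\nu-1}(\,\cdot\,;I_A)\le Q_{\nu-1}(\,\cdot\,;J_A)+Q_{\nu-1}(\,\cdot\,;J_B).
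$$
Apply Theorem 6.

(b) A direct calculation gives
$$
\frac1{J_A}-\frac1{J_B}=\frac{\sigma_A^2}{K_A(K_A-1)}-\frac{\sigma_B^2}{K_B(K_B-1)} .
$$
Under the hypothesis, either $J_A\le J_B$ almost surely or $J_B\le J_A$ almost surely. In the first case $J_*=I_A$, and in the second $J_*=I_B$. Either way, $q_n=Q_{\nu-1}((1-\eta)\Delta;J_*)$. In a balanced design with equal variances, $J_A=J_B=J_*$.

(c) Each of $J_0,I_A,I_B,J_*$ is continuous and nonincreasing in $\sigma_A$ and $\sigma_B$. For each such $J$,
$$
\log Q_d(\Delta;J)=-(1+o(1))\,J(U_A,U_B)\,\Delta^2/2 .
$$
The upper bound follows from monotonicity. The lower bound follows by integrating over neighborhoods of $(U_A,U_B)$. Now apply Proposition 2 and Theorems 6 and 7 with a smaller value of $\eta$. Above the threshold, $q_n\le(s/n)^{1+c}$ for some $c>0$ and all large $n$, so any $L\to\infty$ with $L=o(\Delta_*)$ is allowed.

(d) Each of these functions $J$ lies between two positive multiples of $\sigma_B^{-2}$. The density of $\sigma_B$ is proportional to $\sigma_B^{-\nu_0-1}\exp(-c/\sigma_B^2)$ for some $c>0$. Substituting $\sigma_B=\Delta y$ in (2) gives $Q_d(\Delta;J)\asymp\Delta^{-(\nu_0+d)}$. The claims follow from Proposition 2 and Theorems 6 and 7. ∎
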